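\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\ddt}{\frac{\rm d}{{\rm d}t}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cu}{curl}

\begin{document}

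\title[Low Mach number limit for the full MHD equations]
{A short proof of the low Mach number limit for the full compressible
magnetohydrodynamic equations with general initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang, Ju, Li and Xin on the low Mach
number limit of the full compressible magnetohydrodynamic equations in $\R^3$,
with large temperature variations and general initial data. The uniform
estimates come from one explicit $H^s$ energy, built on a weighted Laplacian
that commutes with the acoustic operator. The convergence comes from the
spectral theorem for compact operators and Kato's theorem on positive
eigenvalues. The local energy decay theorem of M\'etivier and Schochet is not
used.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the behavior at low Mach number of a viscous, resistive and
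heat-conducting perfect gas in $\R^3$. With the normalizations of \cite{JJLX},
its density $\rho$, velocity $\bu$, magnetic field $\bH$, temperature $\Theta$
and pressure $P=\rho\Theta$ obey the magnetohydrodynamic (MHD) equations
\begin{align*}
&\pa_t\rho+\dv(\rho\bu)=0,\\
&\rho(\pa_t\bu+\bu\cdot\nabla\bu)+\nabla P=(\cu\bH)\times\bH+\dv\Psi(\bu),\\
&\pa_t\bH-\cu(\bu\times\bH)=\nu\Delta\bH,\qquad \dv\bH=0,\\
&\rho(\pa_t\Theta+\bu\cdot\nabla\Theta)+P\dv\bu=Q(\bu,\bH)+\kappa\Delta\Theta .
\end{align*}
Here
\[
\Psi(\bu)=\mu(\nabla\bu+\nabla\bu^\top)+\lambda\dv\bu\,\mathbf I_3,\qquad
Q(\bu,\bH)=\nu|\cu\bH|^2+\Psi(\bu):\nabla\bu,
\]
and the constants satisfy $\mu,\nu,\kappa>0$ and $2\mu+3\lambda>0$.

Let $\ep\in(0,1]$ denote the Mach number. Multiply the four constants by $\ep$,
take $\ep t$ as the new time, and put
$(P,\bu,\bH,\Theta)=(e^{\ep p^\ep},\ep\bu^\ep,\ep\bH^\ep,e^{\theta^\ep})$.
With the superscripts omitted, the equations become
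\begin{align}
&\pa_tp+\bu\cdot\nabla p
 +\frac1\ep\dv\big(2\bu-\kappa e^{\theta-\ep p}\nabla\theta\big)
 =\ep e^{-\ep p}Q(\bu,\bH)+\kappa e^{\theta-\ep p}\nabla p\cdot\nabla\theta,
 \label{ep}\\
&e^{-\theta}(\pa_t\bu+\bu\cdot\nabla\bu)+\frac1\ep\nabla p
 =e^{-\ep p}\big[(\cu\bH)\times\bH+\dv\Psi(\bu)\big],\label{eu}\\
&\pa_t\bH-\cu(\bu\times\bH)=\nu\Delta\bH,\qquad\dv\bH=0,\label{eH}\\
&\pa_t\theta+\bu\cdot\nabla\theta+\dv\bu
 =\ep^2e^{-\ep p}Q(\bu,\bH)+\kappa e^{-\ep p}\dv(e^\theta\nabla\theta).
 \label{et}
\end{align}
We prescribe
\begin{equation}\label{data}
(p^\ep,\bu^\ep,\bH^\ep,\theta^\ep)|_{t=0}
=(p^\ep_{\rm in},\bu^\ep_{\rm in},\bH^\ep_{\rm in},\theta^\ep_{\rm in}),
\qquad\dv\bH^\ep_{\rm in}=0 .
\end{equation}
The formal limit as $\ep\to0$ is
\begin{align}
&\dv(2\bw-\kappa e^\vartheta\nabla\vartheta)=0,\label{l1}\\
&e^{-\vartheta}(\pa_t\bw+\bw\cdot\nabla\bw)+\nabla\pi
 =(\cu\bB)\times\bB+\dv\Psi(\bw),\label{l2}\\
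&\pa_t\bB-\cu(\bw\times\bB)=\nu\Delta\bB,\qquad\dv\bB=0,\label{l3}\\
&\pa_t\vartheta+\bw\cdot\nabla\vartheta+\dv\bw
 =\kappa\dv(e^\vartheta\nabla\vartheta).\label{l4}
\end{align}
The norms in the theorem are $\|f\|_{H^m_\ep}=\|f\|_{H^{m-1}}+\ep\|f\|_{H^m}$ and
\begin{align*}
\|(p,\bu,\bH,\theta-\bar\theta)(T)\|_{s,\ep}
={}&\sup_{[0,T]}\Big\{\|(p,\bu,\bH)\|_{H^s}
 +\|(\ep p,\ep\bu,\ep\bH,\theta-\bar\theta)\|_{H^{s+2}_\ep}\Big\}\\
&+\Big\{\int_0^T\big(\|\nabla(p,\bu,\bH)\|_{H^s}^2
 +\|\nabla(\ep\bu,\ep\bH,\theta)\|^2_{H^{s+2}_\ep}\big)\dt\Big\}^{1/2}.
\end{align*}
Throughout, $s,\mu,\lambda,\nu,\kappa$ are fixed, and dependence on them is not
indicated. We prove the following result, which is Theorem 1.1 of Jiang, Ju, Li
and Xin \cite{JJLX}.

\begin{thm}\label{main}
Let $s\ge4$ be an integer and let $\bar\theta,L_0>0$. Suppose that, for all
$\ep\in(0,1]$,
\begin{equation}\label{init}
\|(p^\ep_{\rm in},\bu^\ep_{\rm in},\bH^\ep_{\rm in})\|_{H^s}
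+\|(\ep p^\ep_{\rm in},\ep\bu^\ep_{\rm in},\ep\bH^\ep_{\rm in},
\theta^\ep_{\rm in}-\bar\theta)\|_{H^{s+2}_\ep}\le L_0 .
\end{equation}
There are $T_0,L>0$, depending only on $L_0$ and $\bar\theta$, such that for
each $\ep\in(0,1]$ the problem \eqref{ep}--\eqref{data} has a unique solution
on $[0,T_0]$ with
\begin{equation}\label{bound}
\|(p^\ep,\bu^\ep,\bH^\ep,\theta^\ep-\bar\theta)(T_0)\|_{s,\ep}\le L .
\end{equation}
Suppose in addition that, for some $N_0,\zeta>0$ independent of $\ep$,
\begin{gather}
|\theta^\ep_{\rm in}(x)-\bar\theta|\le N_0|x|^{-1-\zeta},\qquad
|\nabla\theta^\ep_{\rm in}(x)|\le N_0|x|^{-2-\zeta},\label{decay}\\
(p^\ep_{\rm in},\bu^\ep_{\rm in},\bH^\ep_{\rm in},\theta^\ep_{\rm in}-\bar\theta)
\to(0,\bu_0,\bB_0,\vartheta_0-\bar\theta)\quad\text{in }H^s
\text{ as }\ep\to0 .\label{conv}
\end{gather}
Then $(p^\ep,\bu^\ep,\bH^\ep,\theta^\ep-\bar\theta)$ tends to a limit
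$(0,\bw,\bB,\vartheta-\bar\theta)$, weakly-$*$ in $L^\infty(0,T_0;H^s)$ and
strongly in $L^2(0,T_0;H^{s'}_{\rm loc})$ for every $0\le s'<s$. The triple
$(\bw,\bB,\vartheta)$ solves \eqref{l1}--\eqref{l4} with initial value
$(\bw_0,\bB_0,\vartheta_0)$, where $\bw_0$ is the unique $L^2$ field such that
\begin{equation}\label{w0}
\dv(2\bw_0-\kappa e^{\vartheta_0}\nabla\vartheta_0)=0,\qquad
\cu(e^{-\vartheta_0}\bw_0)=\cu(e^{-\vartheta_0}\bu_0).
\end{equation}
\end{thm}

The proof has two difficulties. The first is that the acoustic operator
$A(q,\bz)=(2\dv\bz,e^\theta\nabla q)$ carries a factor $1/\ep$ and does not
commute with derivatives. It does commute with a weighted Laplacian $\Lambda$
whose principal part is the scalar operator $-e^\theta\Delta$. The quadratic
form of $\Lambda^s$ therefore gives an $H^s$ energy from which the singular
term drops out, and on which viscosity acts as on the usual one. This single
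estimate replaces those of \cite{JJLX} for the linearized system, the time
derivatives, the divergence and the curl.

The second difficulty is the decay of acoustic waves in a medium that changes
with time. In \cite{JJLX} it is taken from a theorem of M\'etivier and Schochet
\cite{MS}, whose proof uses microlocal defect measures. We take instead an
ordinary weak limit of the tensor square of the acoustic wave. At almost every
time this limit is a compact operator commuting with $A$. It vanishes because
$A$ has no nonzero eigenvalue.

Apart from textbook analysis, we use three classical results, all stated in
Section 2: Moser's inequalities, local existence at fixed $\ep$, and Kato's
theorem on the stationary Schr\"odinger equation.

\begin{rem}
In \cite{JJLX} the bound \eqref{bound} is stated for small $\ep$. Our proof
needs neither this restriction nor the condition $p^\ep_{\rm in}\to0$.
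Hypothesis \eqref{decay} can also be removed, at the price of quoting a deeper
spectral theorem; see Remark \ref{KT}.
\end{rem}

\begin{rem}
The first difficulty also affects the operators $\pa^\beta(\ep\pa_t)$,
$\beta\ne0$, that are applied to \eqref{eu} in \cite{JJLX}. The resulting
commutator contains $\ep\pa_t^2\bu$, which is of order $1/\ep$ for general
data. No estimate of \cite{JJLX} is used below.
\end{rem}

Let us place the argument among earlier works. The theory of singular limits of
smooth flows was developed by Klainerman and Majda \cite{KM}. M\'etivier and
Schochet \cite{MS} treated the non-isentropic Euler equations with general
data. They estimated powers of the acoustic operator and, separately, a
weighted vorticity; our operator $\Lambda$ merges these two devices. The
reduction of local decay to the absence of eigenvalues is also their idea.
Alazard \cite{A} included viscosity and heat conduction. By separating high and
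low frequencies he obtained bounds that are also uniform in the dissipation
coefficients, which ours are not. The unknowns $(\ep p-\theta,\ep\bu,\theta)$
and the corrected velocity of Section 3 come from his paper, and Lemma
\ref{slow} is a version of estimates in \cite{A,JJLX}; see also \cite{LST}. The
cross term in Lemma \ref{press} is of the kind used by Matsumura and Nishida
\cite{MN}. For MHD with small temperature variations see \cite{JJL}. For the
Navier--Stokes equations with large temperature variations in domains with
boundary, see Ju and Ou \cite{JO}, Sun \cite{S}, and Gu, Jiang, Ju and Ou
\cite{GJJO}.

For acoustic operators independent of time, local decay can be obtained from
the RAGE theorem, as in \cite{FGN}. That theorem can be proved by showing that
a limiting density matrix is compact and commutes with the generator; see
Lampart and Lewin \cite{LL}. Section 4 adapts this argument to coefficients
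depending on $t$ and $\ep$.

Section 2 collects the tools and reduces existence to an a priori estimate.
That estimate is proved in Section 3, and the convergence in Section 4.

\section{Preliminary}

We write $\|\cdot\|_m$ for the norm of $H^m=H^m(\R^3)$, and
$\langle\cdot,\cdot\rangle$ for the $L^2$ product and the duality between
$H^{-m}$ and $H^m$. For an integer $m\ge0$ put
\begin{gather*}
\cZ_m=\{\pa^\alpha:|\alpha|\le m\}\cup\{\ep\pa^\alpha:|\alpha|=m+1\},\\
(f,g)_m=\sum_{Z\in\cZ_m}\langle Zf,Zg\rangle,\qquad |f|_m=(f,f)_m^{1/2}.
\end{gather*}
Uniformly in $\ep$, the norm $|f|_m$ is equivalent to
$\|f\|_{H^{m+1}_\ep}=\|f\|_m+\|\ep f\|_{m+1}$, and $|f|_{m+1}$ is equivalent to
$|f|_m+|\nabla f|_m$.

\begin{lem}\label{calc}
Let $m\ge2$, $0\le\ep\le1$, and let $\Phi$ be smooth. With constants
independent of $\ep$,
\begin{gather}
|fg|_m\le C|f|_m|g|_m,\qquad
|\Phi(f)-\Phi(0)|_m\le C(\Phi,\|f\|_{L^\infty})|f|_m,\label{prod}\\
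\|[Z,f]g\|_0\le C|\nabla f|_m|g|_m\qquad(Z\in\cZ_{m+1}),\label{comm}\\
\|fg\|_j\le C\|f\|_m\|g\|_j\qquad(-m\le j\le m).\label{mult}
\end{gather}
\end{lem}

\begin{proof}
Moser's inequalities (see \cite{KM}) state that
\begin{gather*}
\|\pa^\alpha f\,\pa^\beta g\|_0\le
C(\|f\|_{L^\infty}\|g\|_n+\|f\|_n\|g\|_{L^\infty})
\qquad(|\alpha|+|\beta|\le n),\\
\|\Phi(f)-\Phi(0)\|_n\le C(\Phi,\|f\|_{L^\infty})\|f\|_n .
\end{gather*}
Use them with $n=m$ and, multiplied by $\ep$, with $n=m+1$. Leibniz's rule and
$H^2\subset L^\infty$ then give \eqref{prod} and \eqref{comm}. The cases
$j=0$ and $j=m$ of \eqref{mult} imply the others by interpolation and duality.
\end{proof}

\begin{lem}[Kato \cite{Kato}; see also {\cite[Theorem XIII.58]{RS}}]\label{kato}
Let $V$ be a real continuous function on $\R^3$ with $|x|V(x)\to0$ as
$|x|\to\infty$. Then $-\Delta+V$, with domain $H^2$, has no positive
eigenvalue.
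\end{lem}

For fixed $\ep$, our system is a transport equation coupled to a parabolic
system; see \eqref{eH} and \eqref{wr}--\eqref{ws}. The local theory of such
systems gives the following.

\begin{prop}[\cite{VH,Kaw}]\label{local}
Fix $\ep>0$ and data \eqref{data} satisfying \eqref{init}. Then
\eqref{ep}--\eqref{data} has a unique classical solution on a maximal interval
$[0,T_\ep^*)$ such that, for every $T<T_\ep^*$,
\[
(p,\bu,\bH,\theta-\bar\theta)\in C([0,T];H^{s+2}),\qquad
(\bu,\bH,\theta-\bar\theta)\in L^2(0,T;H^{s+3}).
\]
If $T_\ep^*<\infty$, its $H^{s+2}$ norm is unbounded on $[0,T_\ep^*)$.
\end{prop}

For this solution set
\begin{gather*}
\sigma=\theta-\bar\theta,\qquad r=\ep p-\sigma,\qquad
W=(r,\ep\bu,\ep\bH,\sigma),\\
X=\|(p,\bu,\bH)\|_s+|W|_{s+1},\qquad
Y=\|\nabla(\bu,\bH)\|_s+|\nabla(\ep\bu,\ep\bH,\sigma)|_{s+1}+|\nabla p|_s,\\
\cO(T)=\sup_{[0,T]}X+\|Y\|_{L^2(0,T)} .
\end{gather*}
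The norm in \eqref{bound} is at most a constant times $\cO(T_0)$.

\begin{prop}\label{apriori}
There is $L_1=L_1(L_0,\bar\theta)$ with the following property. For every
$M\ge1$ there is $T_M\in(0,1]$, depending only on $M,L_0,\bar\theta$, such that
for all $\ep\in(0,1]$ and all $T\le T_M$ with $T<T_\ep^*$,
\[
\cO(T)\le M\quad\Longrightarrow\quad\cO(T)\le L_1 .
\]
\end{prop}

This yields the existence part of Theorem \ref{main}. By \eqref{init} we may
enlarge $L_1$ so that $\cO(0)\le L_1$. Take $M=L_1+1$ and $T_0=T_M$. Since
$\cO$ is continuous, it stays below $L_1$ on $[0,T_0]\cap[0,T_\ep^*)$. The
$H^{s+2}$ norm of the solution is at most $C\ep^{-2}X$, so $T_\ep^*>T_0$, and
\eqref{bound} follows.

\section{Uniform estimates}

We prove Proposition \ref{apriori}. Assume $\cO(T)\le M$ and $T\le T_M\le1$.
The letters $C,c$ denote positive constants depending only on
$L_0,\bar\theta$, while $K$ may also depend on $M$. None of them depends on
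$\ep$ or $T$. Only finitely many constants $K$ occur, and we choose $T_M$ so
small that each of them satisfies
\begin{equation}\label{small}
\int_0^T\big(K^2+K(1+Y)\big)\dt\le(K^2+K+KM)\sqrt{T_M}\le1 .
\end{equation}
Thus every term bounded by $K(1+Y)$ is harmless. By the definition of $X$ and
$Y$,
\begin{equation}\label{XY}
\begin{gathered}
|(p,\bu,\bH)|_s+|W|_{s+1}\le K,\\
|(p,\bu,\bH)|_{s+1}+|(\ep\bu,\ep\bH,\sigma)|_{s+2}\le K(1+Y).
\end{gathered}
\end{equation}

Put
\[
b=e^\theta,\qquad\tau=e^{\theta-\ep p}=e^{\bar\theta-r},\qquad
\cV=\mu\Delta+(\mu+\lambda)\nabla\dv,
\]
so that $\dv\Psi(\bu)=\cV\bu$. Note that $\mu+\lambda>0$. Subtracting
\eqref{et} from $\ep$ times \eqref{ep}, and rewriting \eqref{eu} and
\eqref{et}, we get
\begin{align}
\pa_tr+\bu\cdot\nabla r+\dv\bu&=0,\label{wr}\\
\pa_t(\ep\bu)+b\nabla p&=\tau\cV(\ep\bu)+f_1,\label{wu}\\
\pa_t\sigma+\dv\bu&=\kappa\tau\Delta\sigma+f_2,\label{ws}
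\end{align}
where
\begin{align*}
f_1&=-\bu\cdot\nabla(\ep\bu)+\tau\cu(\ep\bH)\times\bH,\\
f_2&=-\bu\cdot\nabla\sigma+\kappa\tau|\nabla\sigma|^2
 +e^{-\ep p}Q(\ep\bu,\ep\bH).
\end{align*}
These are polynomials in $(\bu,\bH,\nabla W)$ with coefficients smooth in $W$.
Hence \eqref{prod} and \eqref{XY} give the first of the bounds
\begin{equation}\label{src}
|(f_1,f_2,\bu\cdot\nabla r)|_s\le K,\qquad
\|\pa_t(r,\sigma)\|_{s-1}\le K,\qquad
\|\pa_t\sigma\|_s\le K(1+Y),
\end{equation}
and \eqref{wr}, \eqref{ws} give the other two. Integrating the second bound in
time, we find $\|(r,\sigma)\|_{s-1}\le C$. Therefore
\begin{equation}\label{pos}
c\le b,\tau\le C .
\end{equation}

\subsection{$H^{s+2}_\ep$-estimates on $(\ep p,\ep\bu,\ep\bH,\theta)$ and
$H^s$-estimate on $\bH$}

\begin{lem}\label{slow}
We have
\[
\sup_{[0,T]}\big(\|\bH\|_s^2+|W|_{s+1}^2\big)
+\int_0^T\big(\|\nabla\bH\|_s^2+|\nabla(\ep\bu,\ep\bH,\sigma)|_{s+1}^2\big)\dt
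\le C .
\]
\end{lem}

\begin{proof}
The field $\bH$ solves a heat equation with source $f_3=\cu(\bu\times\bH)$, and
$\|f_3\|_{s-1}+|\ep f_3|_s\le K$. Thus
\begin{multline*}
\ddt\big(\|\bH\|_s^2+|\ep\bH|_{s+1}^2\big)
+2\nu\big(\|\nabla\bH\|_s^2+|\nabla(\ep\bH)|_{s+1}^2\big)\\
\le C\|f_3\|_{s-1}\|\bH\|_{s+1}+C|\ep f_3|_s|\ep\bH|_{s+2}\le K(1+Y).
\end{multline*}
Next apply $Z\in\cZ_{s+1}$ to \eqref{wr}--\eqref{ws}:
\begin{align*}
\pa_tZr+\bu\cdot\nabla Zr+\dv Z\bu&=-[Z,\bu]\cdot\nabla r,\\
\pa_tZ(\ep\bu)+b\nabla Zp-\tau\cV Z(\ep\bu)
 &=Zf_1+[Z,\tau]\cV(\ep\bu)-[Z,b]\nabla p,\\
\pa_tZ\sigma+\dv Z\bu-\kappa\tau\Delta Z\sigma
 &=Zf_2+\kappa[Z,\tau]\Delta\sigma .
\end{align*}
Test these equations with $Zr$, $b^{-1}Z(\ep\bu)$ and $Z\sigma$, and add. (For
the transport equation this is justified by Friedrichs' lemma.) Since
$r+\sigma=\ep p$, the coupling terms cancel:
\[
\langle\dv Z\bu,Zr+Z\sigma\rangle+\langle\nabla Zp,\ep Z\bu\rangle=0 .
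\]
By \eqref{comm} and \eqref{XY}, the four commutators are bounded in $L^2$ by
$K(1+Y)$, and the test functions by $K$. The terms $Zf_1,Zf_2$ are bounded in
$H^{-1}$ by $K$, and their test functions in $H^1$ by $K(1+Y)$. Finally,
$\dv\bu$, $\pa_tb$, $\nabla b$ and $\nabla\tau$ are bounded in $L^\infty$ by
$K$. Integrating by parts in the transport and diffusion terms and using
\eqref{pos}, we obtain
\[
\ddt\int\big(|Zr|^2+b^{-1}|Z(\ep\bu)|^2+|Z\sigma|^2\big)\,{\rm d}x
+c\|\nabla Z(\ep\bu,\sigma)\|_0^2\le K(1+Y).
\]
Sum over $Z$ and integrate both differential inequalities, using
\eqref{init}, \eqref{small} and \eqref{pos}.
\end{proof}

Consequently $\tau$ and each fixed power of $b$ differ from constants by
functions bounded by $C$, and not merely by $K$, in the norm $|\cdot|_{s+1}$.

\subsection{$H^s$-estimates on $(p,\bu)$}

On pairs $(q,\bz)$ consisting of a function and a vector field, define
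\begin{gather*}
E(q,\bz)=(\tfrac12q,\,b^{-1}\bz),\qquad
\cL(q,\bz)=(\dv\bz,\nabla q),\qquad A=E^{-1}\cL,\\
\Lambda(q,\bz)=\Big(-\dv(b\nabla q),\
-b\nabla\dv\bz+\cu\big(b^2\cu(b^{-1}\bz)\big)\Big).
\end{gather*}
Formally, $EA=\cL$ is skew-symmetric and $E\Lambda$ is symmetric. Since
$\dv\cu=0$ and $\cu\nabla=0$,
\begin{equation}\label{commute}
\Lambda A(q,\bz)=-\big(2\dv(b\nabla\dv\bz),\ b\nabla\dv(b\nabla q)\big)
=A\Lambda(q,\bz).
\end{equation}
For $I=(i_1,\dots,i_s)\in\{1,2,3\}^s$ write $\pa_I=\pa_{i_1}\cdots\pa_{i_s}$.

\begin{lem}\label{symm}
There is a constant $\gamma=\gamma(L_0,\bar\theta)$ such that the block
diagonal operator $S=E(\gamma+\Lambda^s):H^s\to H^{-s}$ is symmetric and
satisfies, for $U\in H^{s+1}$ and $U'\in H^s$,
\begin{gather}
\langle SU,AU\rangle=0,\label{S1}\\
\Big|\langle SU,U'\rangle-\sum_I\langle b^sE\pa_IU,\pa_IU'\rangle\Big|
\le C\|U\|_s\|U'\|_{s-1},\label{S2}\\
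c\|U\|_s^2\le\langle SU,U\rangle\le C\|U\|_s^2,\qquad
|\langle(\pa_tS)U,U\rangle|\le C\|\pa_t\sigma\|_s\|U\|_s^2 .\label{S3}
\end{gather}
\end{lem}

\begin{proof}
Call a \emph{word of order $n$} a finite composition of $n$ derivatives
$\pa_i$, constant matrices, and multiplications by functions in $\R+H^s$. By
\eqref{mult}, each such multiplication is bounded on $H^j$ for $|j|\le s$. So a
word of order $n\le2s$ maps $H^s$ to $H^{s-n}$, with norm at most a constant
times the product of the norms of its multipliers.

The operator $E\Lambda^s$ is a sum of words of order $2s$ whose multipliers are
powers of $b$. Its time derivative is a sum of such words in which one
multiplier $b^j$ is replaced by $jb^j\pa_t\sigma$. This proves the two upper
bounds in \eqref{S3}, for any fixed $\gamma$.

The symmetry of $E$ and $E\Lambda$ implies that of $S$. By \eqref{commute},
\[
(SA)^*=-\cL E^{-1}S=-EA(\gamma+\Lambda^s)=-SA .
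\]
This gives \eqref{S1} when $\sigma$ and $U$ are smooth. The general case
follows because $\langle SU,AU\rangle$ is continuous in
$(\sigma,U)\in H^s\times H^{s+1}$.

In a word of $E\Lambda^s$, exchange a derivative $\pa_i$ with an adjacent
multiplier $b^j$. The error is a word of order $2s-1$ with one multiplier
$\pa_i(b^j)$, and $\|\pa_i(b^j)\|_s\le C$ by Lemma \ref{slow}. The error thus
has norm at most $C$ from $H^s$ to $H^{1-s}$, and we do not rearrange it
further. Modulo finitely many such errors, the powers of $b$ therefore commute
with derivatives. Since $-\nabla\dv+\cu\cu=-\Delta$, we get, modulo these
errors,
\[
E\Lambda^s\equiv b^sE(-\Delta)^s\equiv(-1)^s\sum_I\pa_I\,b^sE\,\pa_I .
\]
This proves \eqref{S2}. It also gives, with $c,C$ independent of $\gamma$,
\[
\langle SU,U\rangle\ge
c\gamma\|U\|_0^2+c\|\nabla^sU\|_0^2-C\|U\|_s\|U\|_{s-1}.
\]
By interpolation, the lower bound in \eqref{S3} holds if $\gamma$ is large.
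\end{proof}

\begin{lem}\label{fast}
We have
$\displaystyle\sup_{[0,T]}\|(p,\bu)\|_s^2+\int_0^T\|\bu\|_{s+1}^2\dt\le C$.
\end{lem}

\begin{proof}
Put
\[
k=\kappa/2,\qquad\bv=\bu-k\tau\nabla\sigma,\qquad U=(p,\bv),\qquad
\cV'=\cV+k\nabla\dv .
\]
By Lemma \ref{slow}, $\bu-\bv$ is bounded by $C$ in
$L^\infty(0,T;H^s)\cap L^2(0,T;H^{s+1})$, so it suffices to estimate $U$. Note
that $\|U(0)\|_s\le C$, $\|U\|_s\le K$ and $\|U\|_{s+1}\le K(1+Y)$. From
\eqref{ep}, \eqref{eu} and the gradient of \eqref{ws},
\begin{equation}\label{ac}
\pa_tU+\frac1\ep AU=(F_1,\ \tau\cV'\bv+F_2),
\end{equation}
where
\begin{align*}
F_1={}&-\bu\cdot\nabla p+\ep e^{-\ep p}Q(\bu,\bH)
 +\kappa\tau\nabla p\cdot\nabla\sigma,\\
F_2={}&k\tau\big[\cV'(\tau\nabla\sigma)-\kappa\nabla(\tau\Delta\sigma)\big]\\
&-k\tau\nabla f_2-k(\pa_t\tau)\nabla\sigma-\bu\cdot\nabla\bu
 +\tau(\cu\bH)\times\bH .
\end{align*}
We estimate the first line of $F_2$ by Lemma \ref{slow}, and all other terms by
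\eqref{XY} and \eqref{src}. This gives
\[
\|F_1\|_{s-1}\le K,\qquad\|F_2\|_{s-1}\le C\|\nabla\sigma\|_{s+1}+K .
\]

For fixed $\ep$, both $U$ and $\sigma$ belong to $H^1(0,T;H^s)$, so we may
differentiate $\langle SU,U\rangle$. By \eqref{S1} the singular term
disappears:
\[
\ddt\langle SU,U\rangle=\langle(\pa_tS)U,U\rangle
+2\langle SU,(F_1,F_2)\rangle+2\langle SU,(0,\tau\cV'\bv)\rangle .
\]
The first term is at most $K(1+Y)$, by \eqref{S3} and \eqref{src}. By
\eqref{S2} and one integration by parts, the second is at most
\begin{multline*}
C\|p\|_{s+1}\|F_1\|_{s-1}+C\|\bv\|_{s+1}\|F_2\|_{s-1}+K(1+Y)\\
\le C\|\bv\|_{s+1}\|\nabla\sigma\|_{s+1}+K(1+Y).
\end{multline*}
For the third, \eqref{comm} with $\ep=0$ and $m=s-1$ gives
$\|[\pa_I,\tau]\cV'\bv\|_0\le C\|\bv\|_{s+1}$. So \eqref{S2}, an integration by
parts and \eqref{pos} yield
\begin{align*}
\langle SU,(0,\tau\cV'\bv)\rangle
&\le\sum_I\langle b^{s-1}\tau\,\pa_I\bv,\cV'\pa_I\bv\rangle
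 +C\|U\|_s\|\bv\|_{s+1}\\
&\le-c\|\bv\|_{s+1}^2+K(1+Y).
\end{align*}
With Young's inequality we arrive at
\[
\ddt\langle SU,U\rangle+c\|\bv\|_{s+1}^2\le C\|\nabla\sigma\|_{s+1}^2+K(1+Y).
\]
Integrate, and use Lemma \ref{slow}, \eqref{small} and \eqref{S3}.
\end{proof}

\subsection{$L^2(0,T;H^{s+1}_\ep)$-estimate on $\nabla p$}

\begin{lem}\label{press}
We have $\displaystyle\int_0^T|\nabla p|_s^2\dt\le C$.
\end{lem}

\begin{proof}
With $\by=b^{-1}\bu$, equation \eqref{wu} reads
\[
\nabla p+\ep\pa_t\by=h,\qquad
h=b^{-1}\big(\tau\cV(\ep\bu)+f_1-\ep\bu\,\pa_t\sigma\big).
\]
Take the product $(\cdot,\cdot)_s$ with $\nabla p$, and integrate by parts in
$t$ and then in $x$:
\[
\int_0^T|\nabla p|_s^2\dt=\int_0^T(h,\nabla p)_s\dt
-\big(\by,\nabla(\ep p)\big)_s\Big|_0^T
-\int_0^T\big(\dv\by,\pa_t(r+\sigma)\big)_s\dt .
\]
Lemmas \ref{slow} and \ref{fast} give
\[
\sup_{[0,T]}\big(|\bu|_s+|\ep p|_{s+1}\big)
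+\int_0^T\big(|\bu|_{s+1}^2+|(\ep\bu,\sigma)|_{s+2}^2\big)\dt\le C .
\]
So the boundary term is bounded by $C$. By \eqref{wr}, \eqref{ws}, the first
bound in \eqref{src}, and \eqref{small}, we also have
$\int_0^T|(\pa_tr,\pa_t\sigma,h,\dv\by)|_s^2\dt\le C$. Young's inequality
finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{apriori}]
Lemmas \ref{slow}, \ref{fast} and \ref{press} bound every term of $\cO(T)$ by a
constant independent of $M$.
\end{proof}

\section{Local energy decay and the low Mach number limit}

We turn to the convergence part of Theorem \ref{main}. The superscripts $\ep$
are restored, and $C$ now denotes any constant independent of $\ep$. We show
that every sequence $\ep\to0$ has a subsequence converging as claimed, and then
that the limit is unique.

By \eqref{bound}, after extraction,
$(p^\ep,\bu^\ep,\bH^\ep)\rightharpoonup(\bar p,\bw,\bB)$ weakly-$*$ in
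$L^\infty(0,T_0;H^s)$, and
$\theta^\ep-\bar\theta\rightharpoonup\vartheta-\bar\theta$ weakly-$*$ in
$L^\infty(0,T_0;H^{s+1})$. By \eqref{src} and \eqref{eH}, $\pa_t\theta^\ep$ and
$\pa_t\bH^\ep$ are bounded in $H^{s-1}$ and $H^{s-2}$ respectively, uniformly
in $t$. The theorems of Rellich and Ascoli give, for $s'<s$,
\begin{equation}\label{strong}
\theta^\ep\to\vartheta\ \text{ in }C([0,T_0];H^s_{\rm loc}),\qquad
\bH^\ep\to\bB\ \text{ in }C([0,T_0];H^{s'}_{\rm loc}).
\end{equation}
From now on $b=e^\vartheta$, and $E,A$ are the operators built from this $b$.
Since $\ep p^\ep\to0$ uniformly, $U^\ep=(p^\ep,\bv^\ep)$ converges weakly-$*$
to $U=(\bar p,\bv)$, where $\bv=\bw-kb\nabla\vartheta$. Moreover,
\begin{equation}\label{Econv}
E^\ep\phi\to E\phi\quad\text{in }C([0,T_0];L^2)\qquad
\text{for every }\phi\in L^2 .
\end{equation}
The formulas for $F_1,F_2$, with \eqref{bound} and \eqref{src}, show that the
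right side of \eqref{ac} is bounded in $L^\infty(0,T_0;L^2)$. Hence
\begin{equation}\label{wave}
\pa_t(E^\ep U^\ep)+\frac1\ep\cL U^\ep
\quad\text{is bounded in }L^\infty(0,T_0;L^2).
\end{equation}
Multiplying by $\ep$ and passing to the limit gives $\cL U=0$. Thus $\bar p=0$
and $\dv\bv=0$, which is \eqref{l1}. Equations \eqref{eH} and \eqref{et} are
linear in $\bu^\ep$ up to a term $O(\ep^2)$. So \eqref{strong} yields
\eqref{l3} and \eqref{l4}, with initial values $\bB_0$ and $\vartheta_0$. By
\eqref{l1}, equation \eqref{l4} can be written
\begin{equation}\label{heat}
\pa_t\vartheta+\bv\cdot\nabla\vartheta-kb\Delta\vartheta=0 .
\end{equation}

Let $\PP$ be the orthogonal projection of $L^2$ onto divergence-free fields. By
\eqref{wave}, the maps $t\mapsto\PP(\bv^\ep/b^\ep)\in L^2$ are uniformly
Lipschitz. Their weak limit $\PP(\bv/b)$ is therefore Lipschitz, and the weak
convergence holds at each $t$. On divergence-free fields the operator
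$\PP b^{-1}$ is uniformly positive definite and Lipschitz in $t$. Inverting it,
we find
\begin{equation}\label{lip}
\pa_t\bv,\ \pa_t\bw\in L^\infty(0,T_0;L^2).
\end{equation}
Since $\PP\nabla=0$, the convergence at $t=0$ and \eqref{conv} give
$\PP(e^{-\vartheta_0}\bw(0))=\PP(e^{-\vartheta_0}\bu_0)$. Together with
$\dv\bv(0)=0$, this says that $\bw(0)$ satisfies \eqref{w0}. The positivity of
$\PP e^{-\vartheta_0}$ also shows that \eqref{w0} has only one solution in
$L^2$.

The momentum equation requires strong convergence.

\begin{prop}\label{led}
For every $s'<s$, $U^\ep\to U$ in $L^2(0,T_0;H^{s'}_{\rm loc})$.
\end{prop}

The proof rests on a stationary fact.

\begin{lem}\label{noeig}
Let $t\in[0,T_0]$ and $\omega\in\R\setminus\{0\}$. If
$\phi\in L^2(\R^3;\mathbb C^4)$ and $A(t)\phi=i\omega\phi$, then $\phi=0$.
\end{lem}

\begin{proof}
Write $\phi=(q,\bz)$. Then $b\nabla q=i\omega\bz$ and
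$2\dv(b\nabla q)=-\omega^2q$, so $q\in H^2$. The function $g=e^{\vartheta/2}q$
satisfies
\begin{equation}\label{schr}
-\Delta g+Vg=\frac{\omega^2}2e^{-\bar\theta}g,\qquad
V=\frac12\Delta\vartheta+\frac14|\nabla\vartheta|^2
+\frac{\omega^2}2\big(e^{-\bar\theta}-e^{-\vartheta}\big).
\end{equation}
By Lemma \ref{kato}, it suffices to show that $|x|V(x)\to0$.

By \eqref{lip} and interpolation, $\bv\in C([0,T_0];H^3)$ and
$\vartheta-\bar\theta\in C([0,T_0];H^{19/4})$. Hence the spatial derivatives of
$\bv$ up to order one, and of $\vartheta-\bar\theta$ up to order three, are
continuous and vanish at infinity uniformly in $t$. Let
$\mathcal P=\pa_t+\bv\cdot\nabla-kb\Delta$. Differentiating \eqref{heat} gives
\[
\mathcal P\pa_j\vartheta
=-\pa_j\bv\cdot\nabla\vartheta+kb\,\Delta\vartheta\,\pa_j\vartheta,
\qquad\text{so}\qquad
\mathcal P|\nabla\vartheta|^2\le C|\nabla\vartheta|^2 .
\]
Put $\langle x\rangle=(1+|x|^2)^{1/2}$ and
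$f=N_1e^{N_1t}\langle x\rangle^{-4-2\zeta}$. For large $N_1$ we have
$\mathcal Pf\ge Cf$ and, by \eqref{decay} and \eqref{conv},
$f(0)\ge|\nabla\vartheta_0|^2$. The maximum principle gives
$|\nabla\vartheta|\le C\langle x\rangle^{-2-\zeta}$. Integration along rays
gives $|\vartheta-\bar\theta|\le C\langle x\rangle^{-1-\zeta}$. Finally,
Taylor's formula with step $\eta=\langle x\rangle^{-1-\zeta/2}$ gives
\[
|\nabla^2\vartheta(x)|\le\frac C\eta\sup_{|y-x|\le1}|\nabla\vartheta(y)|
+C\eta\|\nabla^3\vartheta\|_{L^\infty}\le C\langle x\rangle^{-1-\zeta/2}.
\]
Thus $|V|\le C\langle x\rangle^{-1-\zeta/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{led}]
Let $D^\ep=U^\ep-U$. It tends weakly to $0$, and it also satisfies
\eqref{wave}, because $\cL U=0$ and \eqref{lip} holds. The kernels
$D^\ep(t,x)\otimes D^\ep(t,y)$ are bounded in $L^2((0,T_0)\times\R^6)$. After
extraction they converge weakly. For almost every $t$, the limit is the kernel
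of a symmetric Hilbert--Schmidt operator $\Gamma(t)$ on $L^2$, and
\begin{equation}\label{Gam}
\int_0^{T_0}\langle D^\ep,\phi\rangle\langle D^\ep,\psi\rangle\dt
\to\int_0^{T_0}\langle\Gamma\phi,\psi\rangle\dt
\qquad\text{for }\phi,\psi\in L^\infty(0,T_0;L^2).
\end{equation}
We claim that $\Gamma=0$.

Let $\cD=\{\phi\in L^2:\cL\phi\in L^2\}$. By the Fourier transform, $\cL$ is
skew-adjoint on this domain. For $\phi\in\cD$, the functions
$\ell^\ep_\phi(t)=\langle D^\ep,E^\ep\phi\rangle$ are uniformly bounded, and
they tend weakly to $0$ by \eqref{Econv}. By \eqref{wave},
\[
\ddt\ell^\ep_\phi=\frac1\ep\langle D^\ep,\cL\phi\rangle+O(1).
\]
If $\cL\phi=0$, they are uniformly Lipschitz and so tend to $0$ uniformly. For
arbitrary $\phi,\psi\in\cD$,
\[
\ep\ddt(\ell^\ep_\phi\ell^\ep_\psi)
=\langle D^\ep,\cL\phi\rangle\ell^\ep_\psi
+\ell^\ep_\phi\langle D^\ep,\cL\psi\rangle+O(\ep),
\]
and the left side tends to $0$ in the sense of distributions. By \eqref{Econv}
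and \eqref{Gam}, these two facts give, for almost every $t$,
\begin{align}
\Gamma E\phi&=0&&(\phi\in\ker\cL),\label{G1}\\
\langle\Gamma\cL\phi,E\psi\rangle+\langle\Gamma E\phi,\cL\psi\rangle&=0
&&(\phi,\psi\in\cD).\label{G2}
\end{align}
The spaces $\ker\cL$ and $\cD$ are separable in the graph norm, so one null set
of times serves for all $\phi$ and $\psi$.

Fix $t$ outside this set, and give the complexified space $L^2$ the inner
product with weight $E(t)$. Then $N=\Gamma E$ is compact and self-adjoint, and
$A=E^{-1}\cL$ is skew-adjoint with domain $\cD$. Identity \eqref{G2} says that
$N\cD\subset\cD$ and $\cL N\phi=E\Gamma\cL\phi$, that is,
\[
AN=NA\quad\text{on }\cD .
\]
Differentiating $e^{-\xi A}Ne^{\xi A}\phi$ in $\xi\in\R$, we see that $N$
commutes with the unitary group $e^{\xi A}$. Suppose $N\ne0$. Then $N$ has a
nonzero eigenvalue. Its eigenspace is finite-dimensional and invariant under
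the group, so it contains an eigenvector $\phi$ of $A$. By Lemma \ref{noeig},
$A\phi=0$. Then $N\phi=0$ by \eqref{G1}, a contradiction. This proves the
claim.

By \eqref{Gam}, $\langle D^\ep,\phi\rangle\to0$ in $L^2(0,T_0)$ for every
$\phi\in L^2$. Let $\chi\in C_c^\infty(\R^3)$, and let $(\phi_j)$ be an
orthonormal basis of $L^2$. Each term of
\[
\int_0^{T_0}\|\chi D^\ep\|_0^2\dt
=\sum_j\int_0^{T_0}|\langle D^\ep,\chi\phi_j\rangle|^2\dt
\]
tends to $0$. The tails of the series are small uniformly in $\ep$, because the
functions $\chi D^\ep(t)$ lie in a fixed compact subset of $L^2$. Hence
$\chi D^\ep\to0$ in $L^2(0,T_0;L^2)$. Interpolation with the $H^s$ bound
completes the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Proposition \ref{led} and \eqref{strong} give $(p^\ep,\bu^\ep)\to(0,\bw)$ in
$L^2(0,T_0;H^{s'}_{\rm loc})$. In \eqref{eu} write
\[
e^{-\theta^\ep}\pa_t\bu^\ep=\pa_t(e^{-\theta^\ep}\bu^\ep)
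+e^{-\theta^\ep}\bu^\ep\,\pa_t\theta^\ep,
\]
and test with a smooth, compactly supported, divergence-free field. The
pressure disappears. All other terms converge, since
$\pa_t\theta^\ep\rightharpoonup\pa_t\vartheta$ weakly in $L^2$. This gives
\eqref{l2}, with $\nabla\pi\in L^\infty(0,T_0;L^2)$ by \eqref{lip}.

It remains to show that two subsequential limits, indexed by $1$ and $2$,
coincide. As $\bw=\bv+k\nabla b$ and $\dv\bv=0$, equation \eqref{l2} becomes
\[
b^{-1}\pa_t\bv-\mu\Delta\bv+\nabla\pi'=G,\qquad
G=(\cu\bB)\times\bB-b^{-1}\bw\cdot\nabla\bw-k\,\pa_t\vartheta\,\nabla\vartheta,
\]
with $\nabla\pi'\in L^\infty(0,T_0;L^2)$. Write $\delta$ for the first solution
minus the second. Then
\begin{align*}
b_1^{-1}\pa_t\delta\bv-\mu\Delta\delta\bv+\nabla\delta\pi'
 &=\delta G-\delta(b^{-1})\,\pa_t\bv_2,\\
\pa_t\delta\vartheta-kb_1\Delta\delta\vartheta
 &=k\,\delta b\,\Delta\vartheta_2-\delta(\bv\cdot\nabla\vartheta),\\
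\pa_t\delta\bB-\nu\Delta\delta\bB&=\cu\delta(\bw\times\bB).
\end{align*}
For $j=0,1$ put $d_j=\|(\delta\bv,\delta\bB)\|_j+\|\delta\vartheta\|_{j+1}$.
The right side of the second equation is bounded in $L^2$ by $Cd_0$. Hence
$\|\pa_t\delta\vartheta\|_0+\|\delta\bw\|_1\le Cd_1$, and so $\delta G$ and
$\cu\delta(\bw\times\bB)$ are bounded in $L^2$ by $Cd_1$. By \eqref{lip},
\[
|\langle\delta(b^{-1})\,\pa_t\bv_2,\delta\bv\rangle|
\le C\|\delta\vartheta\|_{L^4}\|\delta\bv\|_{L^4}\le Cd_0d_1 .
\]
Testing the three equations with $\delta\bv$, $(1-\Delta)\delta\vartheta$ and
$\delta\bB$, we get
\[
\ddt\big(\langle b_1^{-1}\delta\bv,\delta\bv\rangle
+\|\delta\vartheta\|_1^2+\|\delta\bB\|_0^2\big)+cd_1^2\le Cd_0d_1 .
\]
Since $d_0(0)=0$, the inequalities of Young and Gronwall give $d_0\equiv0$. The
limit is thus independent of the subsequence, and the whole family converges.
\end{proof}

\begin{rem}\label{KT}
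Hypothesis \eqref{decay} was used only to apply Lemma \ref{kato} to
\eqref{schr}. Koch and Tataru \cite{KT} proved that $-\Delta+V$ has no positive
eigenvalue if $V\in L^{(n+1)/2}(\R^n)$, $n\ge2$. For $n=3$ the condition is
$V\in L^2$. The potential in \eqref{schr} satisfies it, because
$\vartheta(t)-\bar\theta\in H^{s+1}$. With their theorem in place of Kato's,
the same proof gives Theorem \ref{main} without \eqref{decay}.
\end{rem}

\end{document}
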